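\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Hh{\mathcal H}
\def\Nn{\mathcal N}
\def\Sf{\mathsf S}
\def\ba{\mathbf a}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\One{\mathbf 1}
\def\om{\omega}
\def\Om{\Omega}
\def\sig{\sigma}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A spectral dichotomy for randomly ordered $S$-adic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
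We fix a sequence of substitution matrices, on alphabets of arbitrary sizes, and write the letters of each substitution word in a uniformly random order. The matrices are assumed to have uniformly comparable columns and entries at least 3. Theorem 3.1 shows that the spectrum of the resulting Bratteli--Vershik transformation is governed by a single number: the expected number of meetings of two independent random paths in the diagram. If it is infinite, the spectrum is almost surely simple and purely singular. If it is finite, the spectrum is almost surely countable Lebesgue on the orthogonal complement of the eigenfunctions. Nothing is assumed about Lyapunov exponents, determinants or algebraic irreducibility. One ingredient, Theorem 3.2, is a simplicity theorem valid for every Bratteli diagram.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spectrum of a typical $S$-adic system. Such a system is generated by a sequence of substitutions, and each substitution carries two kinds of data: a matrix, which counts the letters in its words, and the order in which those letters are written. The matrices form a Bratteli diagram, and the orders define on it an adic, or \emph{Bratteli--Vershik}, transformation; see \cite{BD,BSTY} for the correspondence. When the alphabets are allowed to grow, every ergodic transformation has an adic model \cite{Ver}. One therefore asks which spectra occur with probability one.

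Most of the known results point towards singularity. The Rudin--Shapiro substitution has a Lebesgue component \cite{Queff}, but such a component is excluded for many other substitutions by the criteria of \cite{BerSol,BGM,BuSo20,BuSo22}. Veech \cite{Veech} showed that almost every interval exchange has simple singular spectrum. Bourgain \cite{Bou} proved that Ornstein's random rank one transformations are almost surely singular; see \cite{Abd,APP} for extensions, and \cite{Pri} for a model built from random rotations of one word. Our starting point is the theorem of Solomyak \cite{So} on i.i.d.\ sequences of unimodular substitutions. Under strong irreducibility and positivity assumptions, it gives almost sure singularity with respect to any fixed continuous measure, provided the Lyapunov exponent of the spectral cocycle is less than half of the untwisted exponent. That inequality is verified in \cite{So} for a family of examples, and the multiplicity of the spectrum is not addressed.

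Here we keep the matrices fixed and choose the \emph{orders} at random. This probability space was introduced by Bezuglyi, Kwiatkowski and Yassawi \cite{BKY} and studied in \cite{JQY,FPS}, mainly from the topological point of view. For the diagram with $d_n$ vertices at level $n$ and all matrix entries equal to 1, Janssen, Quas and Yassawi \cite{JQY} proved that a random order has one maximal path if $\sum 1/d_n=\infty$, and uncountably many otherwise.

Our goal is to decide when a randomly ordered system is singular, and to find its multiplicity. Let $p_n$ be the probability that two independent random paths pass through the same vertex at level $n$. For positive matrices with comparable columns we prove the following. If $\sum p_n=\infty$ and the entries are at least 3, then almost surely the spectrum is simple and singular. This includes all bounded alphabets. If $\sum p_n<\infty$, then almost surely there is no singular continuous spectrum, and the continuous spectrum is Lebesgue of infinite multiplicity. Thus type and multiplicity change together, at an explicit threshold. For instance, alphabets of size about $n$ give simple singular spectrum, while alphabets of size about $n^2$ can give mixing systems with countable Lebesgue spectrum. The theorem does not contain that of \cite{So}, where the orders are prescribed and the matrices are random.

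The threshold is finer than an inequality between Lyapunov exponents, and we use martingales instead. The scheme goes back to Kakutani \cite{Kak}. It is close to the treatment of directed polymers, where a second moment bound gives weak disorder \cite{Bol} and a divergent sum of overlaps gives strong disorder \cite{CH,CSY}. In our setting the phases are tied to the heights of the towers, which are arbitrary, and the usual approximations to the spectral measures are not martingales. We handle this through averaging operators that commute with the dynamics. Simplicity comes from the observation that the determinant of the conditional $2\times2$ spectral density is a supermartingale. The resulting Theorem~\ref{th:simple} is an analogue of the theorem of Jak\v si\'c and Last \cite{JL} on Anderson-type operators, and the use of a determinant recalls Minami's estimate \cite{Min}.

\section{Preliminaries}

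\subsection{Bratteli diagrams and $S$-adic systems}
Let $\A_0,\A_1,\ldots$ be disjoint finite alphabets and $d_n=|\A_n|$. For $n\ge1$ let $\Sf_n$ be a non-negative integer matrix, indexed by $\A_{n-1}\times\A_n$, with no zero row or column. The \emph{Bratteli diagram} has $\Sf(u,v)=\Sf_n(u,v)$ edges from $u\in\A_{n-1}$ to $v\in\A_n$. Put $h_u=1$ for $u\in\A_0$, and
$$
\ell_v=\sum_u\Sf(u,v),\qquad h_v=\sum_u\Sf(u,v)h_u,\qquad L_n=\max_{v\in\A_n}\ell_v,\qquad H_n=\max_{v\in\A_n}h_v .
$$
Let $X$ be the space of infinite paths starting at level 0. A probability measure $\mu$ on $X$ is \emph{central} if, for each $v$, the $h_v$ cylinders of paths ending at $v$ have the same measure $b_v$. Then $b_u=\sum_v\Sf(u,v)b_v$, and a path visits $v$ with probability $\mu_v=b_vh_v$. We set
$$
p_n=\sum_{v\in\A_n}\mu_v^2\ \ge\ 1/d_n .
$$
The measure $\mu$ will always be non-atomic and ergodic for the tail relation. Almost every tail class is then infinite, so $\sum_{v\in\A_n}b_v\to0$.

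An \emph{order} $\ba=(\ba_v)$ consists of a linear order $\ba_v$ on the edges entering each vertex $v$ of positive level. Listing their sources defines a substitution
$$
\zeta_n(v)=u_1\ldots u_{\ell_v},\qquad v\in\A_n,
$$
with matrix $\Sf_n$. We write $s_j=h_{u_1}+\cdots+h_{u_j}$ and $s_0=0$. The \emph{Vershik map} $T=T_\ba$ sends a path to its lexicographic successor, and is an ergodic automorphism of $(X,\mu)$. If $B_v$ is the cylinder of the minimal path to $v$, then the sets $T^jB_v$, for $v\in\A_n$ and $0\le j<h_v$, are exactly the cylinders of length $n$. Recording the initial vertex of $T^jx$, $j\in\mathbb Z$, maps $X$ to the $S$-adic shift $X_\ba$ with directive sequence $(\zeta_n)$. We equip $X_\ba$ with the image of $\mu$.

\subsubsection{Random orders}
Let $\Om$ be the space of orders, and $\PP$ the measure under which the $\ba_v$ are independent and uniform. The orders at levels at most $n$ generate a finite $\sig$-algebra $\F_n$. We use two conditions on the matrices.

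\smallskip
{\bf (B1)} \emph{All entries are positive, and there is $K$ such that $\Sf_n(u,v)\le K\,\Sf_n(u,v')$ for all $n,u,v,v'$.}

\smallskip
{\bf (B2)} \emph{All entries are at least $3$.}

\smallskip
The constants implicit in $\lesssim$ and $\asymp$ depend only on $K$.

\begin{lemma}\label{lem:comp}
Under {\bf (B1)} there is a unique central probability measure. For $u\in\A_{n-1}$ and $v\in\A_n$,
$$
h_v\ge H_n/K,\qquad \ell_v\ge L_n/K,\qquad H_n\asymp L_nH_{n-1},\qquad \Sf(u,v)\asymp h_vb_u\asymp\ell_v\mu_u .
$$
\end{lemma}

\begin{proof}
Summing (B1) over $u$, with weights $h_u$ or 1, gives the first three relations. For any central measure, $b_u\asymp\Sf(u,v)\sum_{v'}b_{v'}\asymp\Sf(u,v)/h_v$. This gives the last relation, and shows that all central measures are equivalent. So only one of them is ergodic.
\end{proof}

We use this lemma without further mention. It shows that $p_{n-1}\asymp\sum_u(\Sf(u,v)/\ell_v)^2$ for any $v\in\A_n$, so the convergence of $\sum p_n$ can be read from one column of each matrix.

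\subsection{Cylindrical functions and the spectral cocycle}
Let $m$ be Lebesgue measure on $\T=\mathbb R/\mathbb Z$, and write $z=e^{2\pi i\om}$. Polynomials in $z$ are given the norm of $L^2(m)$. Put $U_\ba f=f\circ T_\ba^{-1}$. These operators together form a unitary operator $U$ on
$$
\Hh=L^2(\Om\times X,\PP\times\mu).
$$
Let $\Hh_n$ consist of the functions depending only on $\F_n$ and on the first $n$ edges of the path. Such functions are bounded, and $\bigcup_n\Hh_n$ is dense. Each $f\in\Hh_n$ has the form
\begin{equation}\label{eq:rep}
f=\sum_{v\in\A_n}Z_v(U)\One_{B_v},\qquad \|f\|^2=\sum_{v\in\A_n}b_v\,\E\|Z_v\|^2,
\end{equation}
where $Z_v=Z_v^f$ is an $\F_n$-measurable polynomial of degree less than $h_v$. At all higher levels,
\begin{equation}\label{eq:rec}
Z_v=\sum_{j=1}^{\ell_v}z^{s_{j-1}}Z_{u_j}=\sum_uM_{vu}Z_u,\qquad M_{vu}=\sum_{j:\,u_j=u}z^{s_{j-1}} .
\end{equation}
This is the spectral cocycle of Bufetov and Solomyak \cite{BuSo20}. The heights are not random, so the row $(M_{vu})_u$ depends only on $\ba_v$.

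\subsection{Spectral measures and averaging}
Define $\sig^\ba_{f,g}$ by $\int z^j\,d\sig^\ba_{f,g}=\langle U_\ba^jf,g\rangle_{L^2(\mu)}$, and put $\sig_f^\ba=\sig^\ba_{f,f}$. The spectral measure of $f$ for $U$ is $\bar\sig_f=\E\sig_f^\ba$. We fix a probability measure $\bar\sig$ in the maximal spectral type of $U$, and call it the \emph{averaged spectral type}.

For $f,g\in\Hh_k$ and every $\ba$,
\begin{equation}\label{eq:weak}
\Bigl(\sum_{v\in\A_n}b_vZ_v^f\ov{Z_v^g}\Bigr)m\ \longrightarrow\ \sig^\ba_{f,g}\quad\text{weakly as }n\to\infty,
\end{equation}
since the $j$-th Fourier coefficients differ by at most $|j|\,\|f\|_\infty\|g\|_\infty\sum_vb_v$. Let $\Sigma_n^\ba(v,v')$ be the cross spectral measure of $\One_{B_v}$ and $\One_{B_{v'}}$, for $v,v'\in\A_n$. By \eqref{eq:rec} and \eqref{eq:weak}, \emph{the matrix $\Sigma^\ba_n$ depends only on the orders above level $n$}. For $f,g\in\Hh_n$,
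\begin{equation}\label{eq:spec}
\sig^\ba_{f,g}=\sum_{v,v'\in\A_n}Z_v^f\,\ov{Z^g_{v'}}\ \Sigma_n^\ba(v,v').
\end{equation}
Given a finite measure $\nu$ on $\T$, let $P_\nu$ be the operator on $\Hh$ which, for each $\ba$, projects $L^2(\mu)$ onto $\{f:\sig_f^\ba\ll\nu\}$. Applying $P_\nu$ replaces each $\sig^\ba_{f,g}$ by its $\nu$-absolutely continuous part. All densities are chosen jointly measurable in $(\ba,\om)$, for example by dyadic differentiation.

Fix $n\ge1$. Let $\G$ be the $\sig$-algebra generated by all orders off level $n$ and by some function of the orders at level $n$. For $f\in\Hh_N$, $N\ge n$, replace each $Z_v$, $v\in\A_N$, by $\E[Z_v\,|\,\G]$. By \eqref{eq:rec} the result does not depend on $N$, and by \eqref{eq:rep} we obtain an orthogonal projection of $\Hh$.

\begin{lemma}\label{lem:commute}
This projection commutes with $U$ and with every $P_\nu$.
\end{lemma}

\begin{proof}
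Let $f,g\in\Hh_N$ lie in its range and its kernel, respectively. Then $\E[Z_v^f\ov{Z_{v'}^g}]=0$ at every point of $\T$. Since $\Sigma_N^\ba$ is independent of $\F_N$, \eqref{eq:spec} gives $\langle U^jf,g\rangle=0$ for all $j\in\mathbb Z$, and $\langle P_\nu f,g\rangle=0$.
\end{proof}

We need two such projections. The first, $E_n$, averages over all orders at level $n$. For the second, group the edges entering $v$ into pairs, occupying the places $2i-1$ and $2i$ for $i\le\ell_v/2$. Given the list of unordered pairs, their internal orders are independent fair signs $\eps_{v,i}$. Let $1-\Pi_n$ be the average over all these signs at level $n$. The projections $E_n$ and $\Pi_k$ all commute, and $\Pi_n\le1-E_n$. By Lemma~\ref{lem:commute}, applying any of them can only decrease the measure $\bar\sig_f$.

\subsection{Exchanging two neighbours}
Assume (B1). For $f\in\Hh_n$ and $u,t\in\A_n$ put
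$$
\beta_u=1-z^{h_u},\qquad \Delta(u,t)=Z_u\beta_t-Z_t\beta_u,
$$
$$
\gamma_n=\sum_{u\in\A_n}\mu_u|\beta_u|^2,\qquad D_n=D_n^f=\sum_{u,t\in\A_n}\mu_u\mu_t|\Delta(u,t)|^2 .
$$
The polynomial $\Delta(u,t)$ is the difference between the contributions of the words $ut$ and $tu$ to \eqref{eq:rec}. Hence, for $v\in\A_{n+1}$, the polynomial of $\Pi_{n+1}f$ is
\begin{equation}\label{eq:signs}
\wt Z_v=\tfrac12\sum_i\eps_{v,i}\,\delta_{v,i},\qquad|\delta_{v,i}|=|\Delta(u_{2i-1},u_{2i})|,
\end{equation}
where $\delta_{v,i}$ and $Z_v-\wt Z_v$ do not depend on the signs. We have $\Delta(u,u)=0$, and two given places carry distinct letters $u,t$ with probability $\asymp\mu_u\mu_t$. Therefore
\begin{equation}\label{eq:energy}
\E\bigl[|\wt Z_v|^2\,\big|\,\F_n\bigr]\asymp L_{n+1}D_n,\qquad \|\Pi_{n+1}f\|^2\asymp\frac1{H_n}\,\E\int D_n\,dm .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $Y$ and $Y_u$, $u\in\A_n$, be polynomials of degree $\lesssim H_n$. For every order $\ba$:
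\begin{enumerate}
\item[(a)] $\|\sum_uY_u(U)\One_{B_u}\|^2_{L^2(\mu)}\lesssim\sum_ub_u\|Y_u\|^2$;
\item[(b)] $\|Y\|\lesssim\|\beta_tY\|$ for all $t\in\A_n$;
\item[(c)] $\sum_{u\in\A_n}\beta_u(U)\One_{B_u}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cut the polynomials into a bounded number of pieces of length $\min_uh_u$, and use the disjointness of the tower levels. For (b), note that $Y$ is a truncation of $(1+z^{h_t}+\cdots+z^{rh_t})\beta_tY$ with $r\lesssim1$. Part (c) holds because the first return map to $\bigcup_uB_u$ is a bijection modulo null sets.
\end{proof}

In particular, (c) gives
\begin{equation}\label{eq:rigid}
f-U^{h_t}f=\sum_{u\in\A_n}\Delta(u,t)(U)\One_{B_u},\qquad f\in\Hh_n,\ t\in\A_n .
\end{equation}

\subsection{Three standard results}\

{\bf (F1)} \emph{A non-negative martingale $(R_n,\G_n)$ satisfies almost surely}
$$
\sum_n\E\bigl[\min\{1,(R_n-R_{n-1})^2\}\,\big|\,\G_{n-1}\bigr]<\infty .
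$$
Indeed, its quadratic variation is finite \cite{Aus}, and L\'evy's conditional Borel--Cantelli lemma applies.

\smallskip
{\bf (F2)} \emph{A real polynomial $g$ of degree at most 2 in independent fair signs satisfies $\E\min\{1,g^2\}\ge c\min\{1,\E g^2\}$, with an absolute constant $c>0$.} This follows from Bonami's inequality $\E g^4\le81(\E g^2)^2$ and the Paley--Zygmund inequality; see \cite[Chapter 9]{OD}.

\smallskip
{\bf (F3)} \emph{A unitary operator on a separable space has simple spectrum if any two vectors can be approximated arbitrarily well from a common cyclic subspace.} See \cite{Cha}.

\section{The main result: a transition from singular to Lebesgue spectrum}

\begin{theorem}\label{th:main}
Suppose that the matrices satisfy {\bf (B1)}, and let $\mu$ be the central measure.

{\bf (i)} Assume {\bf (B2)} and $\sum_np_n=\infty$. Then for $\PP$-a.e.\ $\ba$ the system $(X,T_\ba,\mu)$ has simple, purely singular spectrum. Moreover, its maximal spectral type is almost surely singular with respect to any given measure $\nu$ whose Fourier coefficients tend to zero. If $\sup_nL_n<\infty$, the same holds for any given continuous measure $\nu$.

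{\bf (ii)} Assume $\sum_np_n<\infty$. Then for $\PP$-a.e.\ $\ba$ the system has Lebesgue spectrum of infinite multiplicity on the orthogonal complement of its eigenfunctions, and every eigenvalue $e^{2\pi i\om}$ satisfies $\gamma_n(\om)\to0$.
\end{theorem}

In both cases the heights tend to infinity, so $\mu$ is non-atomic. We begin with the part of the argument that needs no assumption on the matrices.

\begin{theorem}\label{th:simple}
Take any Bratteli diagram and any non-atomic ergodic central measure. For $\PP$-a.e.\ $\ba$, the operator $U_\ba$ has simple spectrum on the subspace $\{f:\sig_f^\ba\perp\bar\sig\}$.
\end{theorem}

\begin{proof}
Let $f_1,f_2$ be indicators of cylinders of length at most $k$, and let $\Sigma^\ba$ be the $2\times2$ matrix of their cross spectral measures. In this proof $Z_v$ denotes the column vector $(Z_v^{f_1},Z_v^{f_2})$. List the vertices above level $k$, level by level. Let $\G_j$ be generated by $\F_k$ and the orders at the first $j$ of them. Write $\E[\Sigma^\ba\,|\,\G_j]=\mathbf R_j\,\bar\sig$.

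Suppose that the $j$-th vertex $v$ has level $n$. Let $\Theta$ be the density of $\E\Sigma_n^\ba$ with respect to $\bar\sig$; it is positive semidefinite. By \eqref{eq:spec},
$$
\mathbf R_j=\sum_{y,y'\in\A_n}\Theta(y,y')\,\E[Z_yZ_{y'}^*\,|\,\G_j]=A_0+cZ_v^*+Z_vc^*+\Theta(v,v)Z_vZ_v^* .
$$
Here $A_0$ and $c$ are $\G_{j-1}$-measurable, because $Z_y$ does not depend on $\ba_v$ for $y\ne v$. If $\Theta(v,v)=0$, then $c=0$. Completing the square, we get in all cases $\mathbf R_j=A+YY^*$, where $A$ is $\G_{j-1}$-measurable and $Y$ is a vector in $\C^2$. For $2\times2$ matrices, $\det(A+B)-\det B$ is an affine function of $B$. Since $\det(YY^*)=0$, it follows that
$$
\E[\det\mathbf R_j\,|\,\G_{j-1}]=\det\mathbf R_{j-1}-\det\E[YY^*\,|\,\G_{j-1}]\le\det\mathbf R_{j-1}.
$$
Thus $\E\det\mathbf R_j\le\E\det\mathbf R_0$ for $\bar\sig$-a.e.\ $\om$.

Let $\lambda^\ba=\sqrt{\det\Sigma^\ba}$, defined by taking densities with respect to any dominating measure. For a positive semidefinite $2\times2$ matrix $R$, the number $\sqrt{\det R}$ is the infimum of $\frac12\tr(GR)$ over a countable dense set of positive definite $G$ with $\det G=1$. Hence $\E[\lambda^\ba\,|\,\G_j]\le\sqrt{\det\mathbf R_j}\,\bar\sig$. Consider the finite measures
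$$
\Lambda(d\ba,d\om)=\PP(d\ba)\lambda^\ba(d\om),\qquad \tau=(\E\det\mathbf R_0)^{1/2}\,\bar\sig .
$$
For $V\subset\Om\times\T$ measurable with respect to $\G_j$ and $\om$, two applications of the Cauchy--Schwarz inequality give
$$
\Lambda(V)\le\int\PP\{\ba:(\ba,\om)\in V\}^{1/2}\,d\tau(\om)\le\tau(\T)^{1/2}\,(\PP\times\tau)(V)^{1/2}.
$$
By the monotone class theorem this holds for all measurable $V$. So $\Lambda\ll\PP\times\bar\sig$, and therefore $\lambda^\ba\ll\bar\sig$ almost surely.

Take $\ba$ for which this holds for all pairs of cylinders, and write $U_\ba$ as a direct integral. At almost every point of the part singular to $\bar\sig$, the vectors representing the cylinders span the fibre, and any two of them have zero Gram determinant. Those fibres are thus one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
It remains to study the range of $P=P_{\bar\sig}$. We work on $\Om\times\T$ with the probability measure $\Q=\PP\times\bar\sig$; conditional expectations are taken for fixed $\om$. Let $W_n(\om)$ be the expected density of the $\bar\sig$-absolutely continuous part of $\Sigma_n^\ba$. For $f\in\Hh_k$, let $R_\infty^f$ be the density of $\sig^\ba_{Pf}$. By \eqref{eq:spec},
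\begin{equation}\label{eq:mart}
R_n^f:=\E[R_\infty^f\,|\,\F_n]=\sum_{v,v'\in\A_n}W_n(v,v')Z_v\ov{Z_{v'}},\qquad n\ge k .
\end{equation}
This is a non-negative martingale, uniformly integrable with respect to $\Q$.

\begin{lemma}\label{lem:key}
Let $f\in\Hh_k$ and $\delta>0$. Then $\Q$-almost everywhere
$$
\sum_n\min\Bigl\{1,\ (L_nD_{n-1})^2\sum_{v\in\A_n}W_n(v,v)^2\Bigr\}<\infty,
$$
where the sum is over those $n>k$ for which $\gamma_{n-1}(\om)\ge\delta$ or $L_n\le1/\delta$.
\end{lemma}

\begin{proof}[Proof of the lemma]
In the notation of \eqref{eq:signs}, put $X_v=\sum_{i<j}(\re\delta_{v,i}\ov{\delta_{v,j}})^2$ for $v\in\A_n$.

\smallskip
{\sc Claim 1.} \emph{For such $n$, with constants $c,C>0$ depending only on $K$ and $\delta$,}
$$
X_v\le C(L_nD_{n-1})^2,\qquad\E[X_v\,|\,\F_{n-1}]\ge c\,(L_nD_{n-1})^2 .
$$
The proof is in Section~\ref{sec:details}.

\smallskip
Condition on $\F_{n-1}$ and on the unordered pairs at level $n$. By \eqref{eq:mart}, $R_n^f-R_{n-1}^f$ is a polynomial of degree at most 2 in the signs. Its coefficient of $\eps_{v,i}\eps_{v,j}$ is $\frac12W_n(v,v)\re\delta_{v,i}\ov{\delta_{v,j}}$. So its mean square is at least $\frac14\sum_vW_n(v,v)^2X_v$. Now use (F2), Claim 1, and the inequality $\min\{1,x\}\ge\min\{1,a\}\,x/a$ for $0\le x\le a$. They show that the $n$-th term in (F1) is at least a constant times the $n$-th term of our series.
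\end{proof}

\begin{lemma}\label{lem:sub}
Along some subsequence, $\Pi_nP\to0$ strongly.
\end{lemma}

\begin{proof}[Proof of the lemma]
For $f\in\Hh_n$, \eqref{eq:energy} gives $\|\Pi_{n+1}f\|^2\lesssim\|f\|_\infty^2(1-p_n)$. This settles the case $\limsup p_n=1$. So we may assume that $\mu_v\le1-\eta$ at all high levels, for some $\eta>0$. Only these levels are considered below.

\smallskip
{\sc Step 1.} We first bound the mass near resonances. Let $f\in\Hh_k$, $n>k$ and $t\in\A_{n-1}$, and let $J\le L_n$ be a positive integer. The $\wt Z_v$ are uncorrelated for distinct $v$, so \eqref{eq:spec} and \eqref{eq:energy} give
$$
\bar\sig_{\Pi_nf}\lesssim L_n\,(\E D_{n-1})\sum_{v\in\A_n}\E\Sigma_n^\ba(v,v).
$$
The polynomial $A=J^{-1}\sum_{j=0}^{J-1}z^{jh_t}$ has modulus at least $1/2$ where $|\beta_t|\le1/J$. Each product $A\,\Delta(u,u')$ has degree $\lesssim H_n$. Its squared norm is $\lesssim H_{n-1}\|f\|_\infty^2/J$, since the $J$ translates have bounded overlap. By Lemma~\ref{lem:poly}(a), and because $\sum_vb_v\lesssim1/H_n$,
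\begin{equation}\label{eq:res}
\bar\sig_{\Pi_nf}\{|\beta_t|\le1/J\}\le4\int|A|^2\,d\bar\sig_{\Pi_nf}\lesssim\|f\|_\infty^2/J .
\end{equation}
Now fix $J$. Put $\Nn_n=\emptyset$ if $L_n<J$, and otherwise
$$
\Nn_n=\Bigl\{\om:\ \sum_{t\in\A_{n-1}:\ |\beta_t(\om)|\le1/J}\mu_t\ \ge\ \eta/2\Bigr\}.
$$
By \eqref{eq:res} and Markov's inequality, $\bar\sig_{\Pi_nf}(\Nn_n)\lesssim\|f\|^2_\infty/(\eta J)$. For $\om\notin\Nn_n$, either $L_n<J$ or
\begin{equation}\label{eq:nonres}
\gamma^{(u)}:=\sum_{t\in\A_{n-1}\setminus\{u\}}\mu_t|\beta_t|^2\ \ge\ \delta:=\frac{\eta}{2J^2}\qquad\text{for all }u\in\A_{n-1}.
\end{equation}

\smallskip
{\sc Step 2.} Fix $f\in\Hh_k$ and $\eps>0$. Put $g_n=\Pi_n\Pi_{n+1}f$ and $\mathcal I=\{n>k:\|Pg_n\|^2\ge\eps\}$. We show that $\sum_{n\in\mathcal I}p_n<\infty$.

For $y\in\A_{n+1}$ the polynomial of $g_n$ is $\sum_v\wt M_{yv}\wt Z_v$. Here $\wt Z_v$ is the polynomial of $\Pi_nf$, and $\wt M_{yv}$ is that of $\Pi_{n+1}\One_{B_v}$. Signs at different vertices are independent, so
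$$
I_n:=\E[R_{n+1}^{g_n}\,|\,\F_{n-1}]=\sum_{v\in\A_n}w_v\,\E\bigl[|\wt Z_v|^2\,\big|\,\F_{n-1}\bigr],\qquad w_v=\sum_yW_{n+1}(y,y)\,\E|\wt M_{yv}|^2 .
$$
Applying \eqref{eq:energy} to $f$ and to $\One_{B_v}$, we obtain
\begin{equation}\label{eq:In}
I_n\asymp L_nD_{n-1}\sum_vw_v,\qquad w_v\asymp\mu_v\gamma^{(v)}L_{n+1}\tr W_{n+1}.
\end{equation}
For fixed $\om$ and fixed lower orders, $\Pi_n$ and $\Pi_{n+1}$ act as orthogonal projections in the orders at levels $n$ and $n+1$. They therefore decrease the mean of the non-negative form \eqref{eq:mart} at level $n+1$. Hence
$$
I_n\le R_{n-1}^f,\qquad w_v\le W_n(v,v).
$$

For $n\in\mathcal I$ we have $\int I_n\,d\Q=\|Pg_n\|^2\ge\eps$. The frequencies in $\Nn_n\cup\Nn_{n+1}$ contribute at most $\bar\sig_{\Pi_nf}(\Nn_n)+\bar\sig_{\Pi_{n+1}f}(\Nn_{n+1})$. We choose $J$ so that this is at most $\eps/2$ for all $n$. Since the $I_n$ are uniformly integrable, there is $c_0>0$ such that the sets
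$$
V_n=\{(\ba,\om):\ \om\notin\Nn_n\cup\Nn_{n+1},\ I_n\ge\eps/4\},\qquad n\in\mathcal I,
$$
all have measure at least $c_0$.

On $V_n$ we have $\sum_vw_v^2\ge c\,p_n(\sum_vw_v)^2$, with $c>0$ independent of $n$. Indeed, if $L_{n+1}<J$, then $d_n<J$ and this is the Cauchy--Schwarz inequality. Otherwise $\delta\le\gamma^{(v)}\le4$ for all $v\in\A_n$, and it follows from \eqref{eq:In}. Consequently, on $V_n$,
$$
(L_nD_{n-1})^2\sum_vW_n(v,v)^2\ge c'p_nI_n^2\ge c''p_n .
$$
By \eqref{eq:nonres}, Lemma~\ref{lem:key} applies to these terms. So $\sum_{n\in\mathcal I}p_n\One_{V_n}<\infty$ almost everywhere. Integrating over a set of measure greater than $1-c_0/2$ on which this sum is bounded, we get $\sum_{n\in\mathcal I}p_n<\infty$.

\smallskip
{\sc Step 3.} Since $\sum p_n=\infty$, finitely many sets $\mathcal I$ cannot cover all high levels. A diagonal argument and Lemma~\ref{lem:commute} give a subsequence along which $\Pi_{n+1}\Pi_nP\to0$ strongly. For $g\in\Hh_{n-1}$, the polynomials $\wt Z_v$ of $\Pi_ng$ are uncorrelated. By \eqref{eq:energy} and Lemma~\ref{lem:poly}(b),
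$$
\|\Pi_{n+1}\Pi_ng\|^2\asymp\frac1{H_n}\sum_{v\ne t}\mu_v\mu_t\,\E\|\beta_t\wt Z_v\|^2\gtrsim\eta\,\|\Pi_ng\|^2 .
$$
Approximating $Pf$ by such functions $g$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:rank}
For a.e.\ $\ba$, the operator $U_\ba$ has simple spectrum on $\{F:\sig_F^\ba\ll\bar\sig\}$, and every $F$ in this space satisfies $\liminf_{h\to\infty}\|F-U_\ba^hF\|=0$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $(f_i)$ be dense in $L^2(\mu)$, put $F_i=Pf_i$, and let $G_{i,n}$ be the projection of $F_i$ to $\Hh_n$. By Lemma~\ref{lem:sub}, $\Pi_{n+1}G_{i,n}\to0$ along a subsequence. In view of \eqref{eq:energy}, along a further subsequence we have almost surely, for all $i$,
$$
\|G_{i,n}-F_i\|_{L^2(\mu)}\to0,\qquad \frac1{H_n}\int D_n^{G_{i,n}}\,dm\to0 .
$$
Fix such an $\ba$ and two indices, say 1 and 2. We can choose $t=t(n)\in\A_n$ with
$$
\kappa_n^2:=\sum_{i=1,2}\ \sum_{u\in\A_n}b_u\|\Delta^{G_{i,n}}(u,t)\|^2\to0 .
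$$
By \eqref{eq:rigid} and Lemma~\ref{lem:poly}(a), $\|F_i-U^{h_t}F_i\|\to0$. The second assertion follows by density.

Let $G$ be $G_{1,n}$ or $G_{2,n}$, and put $B=\bigcup_{u\in\A_n}B_u$. The orbit of $x\in B$ runs through towers $u_1,u_2,\ldots$, and leaves the $r$-th one at a time $s_r$. As formal power series, $\sum_rz^{s_{r-1}}\beta_{u_r}=1$, whence
\begin{equation}\label{eq:series}
\sum_{j\ge0}G(T^jx)z^j-\frac{Z_t}{\beta_t}=\frac1{\beta_t}\sum_{r\ge1}z^{s_{r-1}}\Delta(u_r,t).
\end{equation}
The coefficients of $Z_t/\beta_t$ repeat those of $Z_t$ with period $h_t$. For fixed $N$, the squared moduli of the first $s_N$ coefficients on the right have sum at most $C_N\sum_{r\le N}\|\Delta(u_r,t)\|^2$, where $C_N$ depends only on $N$ and $K$.

Apply Rokhlin's lemma to the return map to $B$. It gives a tower of height $N$, with base $B'$, covering all but a fraction $1/N$ of $B$. The segments $\{T^jx:0\le j<s_N(x)\}$, $x\in B'$, are disjoint. Cut them into pieces of length $h_t$, discard the incomplete last pieces, and let $C$ be the set of initial points of the others. The set $V$ left uncovered has measure at most $2K/N$. Integrating the bound for \eqref{eq:series} over $B'$ gives
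$$
\|G-Z_t(U)\One_C\|^2\le C_N\kappa_n^2+\|G\One_V\|^2 .
$$
Take first $N$ and then $n$ large. Both $F_1$ and $F_2$ are then close to the cyclic space of $\One_C$, and hence to that of $P\One_C$. Now (F3) applies.
\end{proof}

We can now finish the proof of (i). The subspaces in Theorem~\ref{th:simple} and Lemma~\ref{lem:rank} are complementary and have mutually singular spectral types. So the whole spectrum is simple.

Fix a measure $\nu$. Its part singular to $\bar\sig$ lives on a $\bar\sig$-null set, which almost surely carries no spectrum. Thus almost surely every $F$ with $\sig_F^\ba\ll\nu$ lies in the space of Lemma~\ref{lem:rank}. If the Fourier coefficients of $\nu$ tend to zero, so do those of $\sig_F^\ba$, and the lemma forces $F=0$. The case $\nu=m$ is singularity.

Finally let $\sup L_n<\infty$ and $f\in\Hh_k$. Now the alphabets are bounded and the $\mu_u$ are bounded below. Lemma~\ref{lem:key} gives $D_{n-1}\tr W_n\to0$ almost everywhere. Applying \eqref{eq:mart} to the functions $\One_{B_u}$ gives $\tr W_{n-1}\le C\tr W_n$. So by \eqref{eq:rigid}, for $t\in\A_{n-1}$,
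$$
|\beta_t|^2R^f_{n-1}=\sum_{u,u'}W_{n-1}(u,u')\Delta(u,t)\ov{\Delta(u',t)}\le C'D_{n-1}\tr W_n\to0 .
$$
Hence $e^{2\pi iH_n\om}\to1$ almost everywhere on $\{R^f_\infty>0\}$. There are only countably many such $\om$: since $H_{n+1}/H_n$ is bounded, the integer nearest to $H_n\om$ eventually determines the next one. So the range of $P$ has pure point spectrum, and contains no non-zero vector with a continuous spectral measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Now $p_n\to0$, so $d_n$ and $\ell_v$ tend to infinity. Put $\eps_k=\sqrt{p_k}+\sum_{n>k}p_n$. Call $f\in\Hh_k$ \emph{centred at level $k$} if, given $\F_{k-1}$, each $Z_v$ with $v\in\A_k$ depends only on $\ba_v$ and has mean zero.

\begin{lemma}\label{lem:ac}
If $f$ is centred at level $k$, then $\|(1-P_m)f\|^2\lesssim\eps_k\|f\|^2$. Moreover, almost surely the absolutely continuous part of $U_\ba$ has infinite multiplicity at $m$-a.e.\ point.
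\end{lemma}

\begin{proof}[Proof of the lemma]
We compare the cocycle \eqref{eq:rec} with a centred one.

\smallskip
{\sc Claim 2.} \emph{For $v\in\A_n$ and $u\in\A_{n-1}$ one can write $M_{vu}=\wh M_{vu}+N_{vu}$, where both polynomials depend only on $\ba_v$ and have degree at most $h_v-h_u$, so that:}
\begin{enumerate}
\item[(a)] \emph{at every point of $\T$ we have $\E\wh M_{vu}=0$, $\E|\wh M_{vu}|^2\le\Sf(u,v)$ and $\E|\wh M_{vu}|^4\lesssim\Sf(u,v)^2$;}
\item[(b)] \emph{for fixed polynomials $Y,Y'$ of degree less than $h_u$,}
$$
\E|\langle M_{vu}Y,N_{vu}Y'\rangle|+\E|\langle N_{vu}Y,N_{vu}Y'\rangle|\lesssim\Sf(u,v)\,\mu_u\,\|Y\|\,\|Y'\|;
$$
\item[(c)] \emph{the matrix $Q^v(u,u')=\E\bigl[\wh M_{vu}\ov{\wh M_{vu'}}\bigr]$ satisfies $\int\|Q^v\|_{\rm F}^2\,dm\lesssim\ell_v^2\,p_{n-1}$, where $\|\cdot\|_{\rm F}$ is the Frobenius norm.}
\end{enumerate}
The proof is in Section~\ref{sec:details}.

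\smallskip
Put $Y_v=Z_v$ at level $k$, and $Y_v=\sum_u\wh M_{vu}Y_u$ at higher levels. For $n\ge k$, given $\F_{n-1}$, the pairs $(Y_v,Z_v)$ with $v\in\A_n$ are independent, and each $Y_v$ has mean zero. Set
$$
\rho_n=\sum_{v\in\A_n}b_v|Z_v|^2,\qquad\wh\rho_n=\sum_{v\in\A_n}b_v|Y_v|^2,\qquad r_n=\sum_{v\in\A_n}b_v|Z_v-Y_v|^2 .
$$

\smallskip
{\sc Step 1.} We estimate $e_n=\E\int r_n\,dm$. By (a), $\E|Y_v|^2\le\sum_u\Sf(u,v)\E|Y_u|^2$. Hence $\E\wh\rho_{n+1}\le\E\wh\rho_n$ at every point, and $\E\|Y_v\|^2\lesssim h_v\|f\|^2$ above level $k$. The latter bound also holds for $Z_v$. For $v\in\A_{n+1}$,
$$
Z_v-Y_v=\sum_uM_{vu}(Z_u-Y_u)+\sum_uN_{vu}Y_u .
$$
The first sum is a concatenation, with squared norm $\sum_u\Sf(u,v)\|Z_u-Y_u\|^2$. In the other terms of the expanded square, distinct letters contribute zero in expectation. So (b) gives
$$
e_{n+1}-e_n\lesssim\sum_{u\in\A_n}b_u\mu_u\,\E\bigl(\|Z_u\|^2+\|Y_u\|^2\bigr).
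$$
The right side is $\lesssim\sqrt{p_k}\,\|f\|^2$ for $n=k$, and $\lesssim p_n\|f\|^2$ for $n>k$. As $e_k=0$,
\begin{equation}\label{eq:err}
\sup_{n\ge k}e_n\lesssim\eps_k\|f\|^2 .
\end{equation}

\smallskip
{\sc Step 2.} For fixed $\om$ put
$$
\Phi_n=\E\wh\rho_n^{\,2},\qquad\Psi_n=\max_{u\in\A_n}h_u^{-2}\,\E|Y_u|^4,\qquad c_{uu'}=\E|Y_u|^2|Y_{u'}|^2 .
$$
A product $Y_{u_1}\ov{Y_{u_2}}Y_{u_3}\ov{Y_{u_4}}$ has mean zero unless its indices coincide in pairs. So for distinct $v,v'\in\A_{n+1}$, by (a),
$$
\E|Y_v|^4\lesssim\sum_{u,u'}\Sf(u,v)\Sf(u',v)c_{uu'}\lesssim h_v^2\,\Phi_n,
$$
$$
\E|Y_v|^2|Y_{v'}|^2\le\sum_{u,u'}\Sf(u,v)\Sf(u',v')c_{uu'}+2H_n^2\,\Psi_n\|Q^v\|_{\rm F}\|Q^{v'}\|_{\rm F}.
$$
Multiply by $b_vb_{v'}$ and add. The first term in the last line contributes at most $\Phi_n$, and $b_vH_n\asymp\mu_v/\ell_v$. With $C=C(K)$ we obtain
$$
\Psi_{n+1}\le C\Phi_n,\qquad\Phi_{n+1}\le(1+Cp_{n+1})\Phi_n+C\chi_n\Psi_n,\qquad\chi_n=\sum_{v\in\A_{n+1}}\mu_v\frac{\|Q^v\|_{\rm F}^2}{\ell_v^2}.
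$$
Let $\Gamma_k=\sum_{n\ge k}(p_{n+1}+\chi_n)$. By (c), $\int\Gamma_k\,dm\lesssim\eps_k$. Iterating for the running maximum of $\Phi_n$, and enlarging $C$, we get
\begin{equation}\label{eq:L2}
\sup_{n\ge k}\Phi_n\le(\Phi_k+C\Gamma_k\Psi_k)\,e^{C\Gamma_k}<\infty\qquad\text{for $m$-a.e.\ }\om .
\end{equation}

\smallskip
{\sc Step 3.} For $\lambda>0$ we have $\rho_n\le2\lambda+2(\wh\rho_n-\lambda)_++2r_n$. By \eqref{eq:weak}, the singular part of $\sig_f^\ba$ has mass at most $2\liminf_n\int((\wh\rho_n-\lambda)_++r_n)\,dm$. Also
$$
\sup_n\E(\wh\rho_n-\lambda)_+\le\min\bigl\{\E\wh\rho_k,\ \lambda^{-1}\sup_n\Phi_n\bigr\}.
$$
By \eqref{eq:L2} and dominated convergence, the integral of the right side tends to zero as $\lambda\to\infty$. Fatou's lemma and \eqref{eq:err} now give the first assertion.

\smallskip
{\sc Step 4.} Fix $r\ge1$. For large $k$, split $\A_k$ into $r$ classes with masses $q_1,\ldots,q_r\ge1/(2r)$. Define $f_i\in\Hh_k$ by the constant polynomials $Z_v={\rm sgn}(\ba_v)\sqrt{h_v/q_i}$ on the $i$-th class, and $Z_v=0$ elsewhere. Here the sign of $\ba_v$ is taken relative to a fixed order. Every unit vector $f$ in the span of the $f_i$ is centred at level $k$, with $\wh\rho_k\equiv1$, $\Phi_k=1$ and $\Psi_k\le4r^2$.

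Let $k\to\infty$; the following limits are uniform in such $f$ and in $n\ge k$. We have $\E\wh\rho_n\le1$ and $\int\E\wh\rho_n\,dm\ge1-2\sqrt{e_n}$. Together with \eqref{eq:err} and \eqref{eq:L2}, this shows that
$$
\E(\wh\rho_n-1)^2=(\Phi_n-1)+2(1-\E\wh\rho_n)\to0\quad\text{in $m$-measure}.
$$
As $\E|\wh\rho_n-1|\le2$, we get $\E\int|\wh\rho_n-1|\,dm\to0$. Further, $\E\int|\rho_n-\wh\rho_n|\,dm\le2\sqrt{e_n}$. By \eqref{eq:weak} and Fatou's lemma, the expected total variation of $\sig_f^\ba-m$ tends to zero. By polarization, the $r\times r$ matrix of Lebesgue densities of the measures $\sig^\ba_{f_i,f_j}$ tends to the identity in $L^1(\PP\times m)$. Wherever this matrix is invertible, the multiplicity is at least $r$. This proves the second assertion.
\end{proof}

It remains to show that the singular part is discrete. Put
$$
\gamma_n^*(\om)=\sum_{v\in\A_n}\frac{\mu_v}{\ell_v}\sum_{j=1}^{\ell_v}\E|1-z^{s_j}|^2,\qquad\mathcal E=\{\om:\gamma_n^*(\om)\to0\},
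$$
where the $s_j$ belong to the word $\zeta_n(v)$. Since $|\beta_{u_j}|\le|1-z^{s_j}|+|1-z^{s_{j-1}}|$, we have $\gamma_{n-1}\lesssim\gamma_n^*$.

\begin{lemma}\label{lem:disc}
The set $\mathcal E$ is countable. For $g\in\Hh_{n-1}$,
$$
\int\gamma_n^*\,d\bar\sig_{E_ng}\lesssim\|(1-E_n)g\|^2+\|(1-E_{n+1})E_ng\|^2 .
$$
\end{lemma}

\begin{proof}[Proof of the lemma]
For small $\theta>0$ let $n$ be the first level with $H_n\theta\ge1/4$, and put $a=H_{n-1}\theta<1/4$. For $v\in\A_n$, the sequence $s_j\theta$ has steps in $[a/K,a]$, and $\ell_va\ge1/(4K)$. Take $r=\min\{\lfloor\ell_v/2\rfloor,\lfloor1/(2a)\rfloor\}$. Then
$$
\frac1{12K^2}\le(s_{j+r}-s_j)\theta\le\frac12\qquad\text{for }1\le j\le\ell_v-r .
$$
So for each such $j$, one of $s_j\theta$ and $s_{j+r}\theta$ is at distance $\gtrsim1$ from the integers. Hence $\gamma_n^*(\theta)\ge c=c(K)>0$, and here $n\to\infty$ as $\theta\to0$. The function $\sqrt{\gamma_n^*}$ is even and subadditive. It follows that each set $\{\om:\gamma_n^*(\om)<c/4\text{ for all }n\ge k\}$ is uniformly separated, and thus finite. These sets cover $\mathcal E$.

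For the inequality, let $Z_u$ be the polynomials of $g$ at level $n$, and $Z_u^0=\E[Z_u\,|\,\F_{n-1}]$ those of $E_ng$. Fix $v\in\A_n$ and $j\le\ell_v$, and put $s=s_j$ and $\beta=1-z^s$. Write $Z_v=A+z^sA'$ with $\deg A<s$. Moving the first $j$ edges to the end gives the polynomial $Z_v'=A'+z^{h_v-s}A$, which has the same conditional law as $Z_v$. Note that $Z_v-z^sZ_v'=\beta_vA$. The polynomials $Y_u=Z_u^0\beta-A\beta_u$, $u\in\A_n$, therefore satisfy
$$
Y_v=(Z_v^0-Z_v)-z^s(Z_v^0-Z_v'),\qquad\beta_vY_u=\beta_uY_v+\beta\,\Delta^{E_ng}(u,v).
$$
By Lemma~\ref{lem:poly}(c), $\beta(U)E_ng=\sum_uY_u(U)\One_{B_u}$. Parts (a) and (b) of that lemma now give
$$
\E\int|1-z^{s_j}|^2\,d\sig^\ba_{E_ng}\lesssim\frac1{H_n}\Bigl(\E\|Z_v-Z_v^0\|^2+\sum_u\mu_u\,\E\|\Delta^{E_ng}(u,v)\|^2\Bigr).
$$
By \eqref{eq:spec}, the measure $\sig^\ba_{E_ng}$ does not depend on the orders at level $n$, so it is independent of $s_j$. Average over $j$, and over $v$ with weights $\mu_v$. The inequality follows from \eqref{eq:rep}, \eqref{eq:energy} and $\Pi_{n+1}\le1-E_{n+1}$.
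\end{proof}

Let $f\in\Hh_{k-1}$. Put $f_{k-1}=f$, and for $n\ge k$ put $f_n=E_nf_{n-1}$ and $g_n=f_{n-1}-f_n$. The $g_n$ are images of $f$ under mutually orthogonal projections, so $f_n$ converges to some $f^{(k)}$. These projections commute with $P_m$, and $g_n$ is centred at level $n$. By Lemma~\ref{lem:ac},
\begin{equation}\label{eq:last}
\|(1-P_m)(f-f^{(k)})\|^2=\sum_{n\ge k}\|(1-P_m)g_n\|^2\lesssim\|f\|^2\sup_{n\ge k}\eps_n .
\end{equation}
On the other hand, $\bar\sig_{f^{(k)}}\le\bar\sig_{f_n}$ for all $n$. So Lemma~\ref{lem:disc} gives
$$
\int\sum_{n\ge k}\gamma_n^*\,d\bar\sig_{f^{(k)}}\lesssim\sum_{n\ge k}\bigl(\|g_n\|^2+\|g_{n+1}\|^2\bigr)<\infty,
$$
and $\bar\sig_{f^{(k)}}$ is carried by $\mathcal E$. Keep $f$ fixed and let $k\to\infty$ in \eqref{eq:last}. We find that $\bar\sig_{(1-P_m)f}$ is carried by $\mathcal E$ as well. Apply this to the indicators of all cylinders. Almost surely the whole singular part of $U_\ba$ is carried by the countable set $\mathcal E$, on which $\gamma_n\to0$. Together with Lemma~\ref{lem:ac}, this proves (ii).
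\end{proof}

The shift $X_\ba$ may be a proper factor of $T_\ba$, but it undergoes the same transition. No recognizability assumption is needed.

\begin{corollary}\label{cor:shift}
In case {\bf (i)}, all the conclusions of Theorem~\ref{th:main} hold for the $S$-adic shift $X_\ba$. In case {\bf (ii)}, almost surely either $X_\ba$ is periodic, or the continuous part of its maximal spectral type is equivalent to Lebesgue measure.
\end{corollary}

\begin{proof}
Simplicity, singularity and the absence of singular continuous spectrum pass to factors. In case (ii), let $f$ be an injective function of the initial vertex, and let $R$ be the Lebesgue density of $\sig_f^\ba$. We show that $R>0$ almost everywhere, unless $X_\ba$ is periodic.

For $u,t\in\A_n$, the polynomial $\Delta(u,t)$ is zero exactly when the words $\zeta_1\cdots\zeta_n(u)$ and $\zeta_1\cdots\zeta_n(t)$ commute, that is, are powers of one word. This is an equivalence relation. Let $\Om_n\in\F_n$ be the event that it has at least two classes. Outside $\bigcap_n\Om_n$ the shift is periodic.

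Fix $\om$ which is not a root of any of the countably many non-zero $\Delta(u,t)$. Condition on $\F_{n-1}$, within $\Om_{n-1}$, and let $v\in\A_n$. Some class accounts for at most half of the edges entering $v$. A fixed edge of that class is paired with an edge of another class with probability at least $1/4$. By \eqref{eq:signs}, $Z_v(\om)$ avoids any given value with probability at least $1/8$.

Let $W_n^\ba$ be the Lebesgue density of $\Sigma_n^\ba$. If $W_n^\ba(v,v)>0$ and all orders except $\ba_v$ are fixed, then by \eqref{eq:spec} at most one value of $Z_v$ makes $R$ vanish. Therefore
$$
\PP(R(\om)>0\,|\,\F_{n-1})\ge\tfrac18\,\One_{\Om_{n-1}}\,\PP(W_n^\ba(\om)\ne0).
$$
By Theorem~\ref{th:main}(ii), the last probability tends to 1 for $m$-a.e.\ $\om$. L\'evy's zero-one law and Fubini's theorem finish the proof.
\end{proof}

\section{Examples}

The hypotheses involve only the sizes of the matrix entries, so they are easy to check. The first example exhibits both regimes within one family.

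\begin{example}
Let each $d_n$ be even, and call half of the letters of $\A_n$ long and the others short. Let all entries of $\Sf_n$ equal 4, with the following exceptions. In the column of each long letter, one entry in a long row is 5 and, if $n\ge2$, one entry in a short row is 3. Then (B1) and (B2) hold, and $p_n\asymp1/d_n$. By induction, for $n\ge1$ the long letters have height $H_n$ and the short ones $H_n-1$. Both kinds have mass bounded below, so $\gamma_n(\om)\to0$ only for $\om=0$.

If $\sum1/d_n=\infty$, for instance if $d_n\asymp n\log n$, then $T_\ba$ almost surely has simple singular spectrum. If $\sum1/d_n<\infty$, for instance if $d_n\asymp n\log^2n$, then it almost surely has countable Lebesgue spectrum on the functions of mean zero, and in particular is mixing.
\end{example}

\begin{example}
Take finitely many $d\times d$ integer matrices with entries at least 3, and consider all substitutions having one of these matrices. Choose an i.i.d.\ sequence of them, with probabilities depending only on the matrix. Conditioning on the matrices, we can apply Corollary~\ref{cor:shift}. The random $S$-adic shift is almost surely singular with respect to any given continuous measure, which is the conclusion of \cite{So}, and in addition it has simple spectrum. The matrices may be non-invertible, reducible over the rationals, or all equal.
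\end{example}

\begin{example}
Take any sequence of $d\times d$ substitution matrices, $d\ge2$, with no zero rows or columns, in which a fixed block with positive product $\Sf_{\bf q}$ occurs infinitely often. This is the standing assumption (A1) of \cite{So}. Group the matrices so that every group contains three disjoint copies of the block and ends with one of them. The products have entries at least $d^2$. They have the form $A\,\Sf_{\bf q}$, so (B1) holds with $K$ the largest ratio of two entries of $\Sf_{\bf q}$. Since $p_n\ge1/d$, almost every order on the grouped diagram gives simple singular spectrum.
\end{example}

\begin{remark}
1. Part (i) does not hold for every order. A high power of the Rudin--Shapiro substitution satisfies (B1) and (B2), and has a Lebesgue component of multiplicity two.

2. Part (ii) does not use (B2). It applies to the diagrams of \cite{JQY} with all entries equal to 1, exactly in the range where there are uncountably many maximal paths.

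3. We have not decided whether (B2) can be dropped from (i), nor whether singularity with respect to every given continuous measure holds for unbounded matrices.
\end{remark}

\section{Details of the estimates}\label{sec:details}

In both proofs we fix $v\in\A_n$, and write $\ell=\ell_v$ and $S_u=\Sf(u,v)$.

\begin{proof}[Proof of Claim 1]
Write $D=D_{n-1}$, $\xi_i=|\delta_{v,i}|^2$ and $\Xi=\sum_i\xi_i$. If $D=0$ there is nothing to prove. Otherwise $d_{n-1}\ge2$, so $\ell\ge6$ by (B2).

We first show that $\Xi\le CL_nD$. If $L_n\le1/\delta$, then $\mu_u\gtrsim\delta$ for all $u\in\A_{n-1}$, so each $\xi_i$ is at most $CD$. If $\gamma_{n-1}\ge\delta$, choose $\alpha\in\C$ so that $Z_u'=Z_u-\alpha\beta_u$ satisfies $\sum_u\mu_uZ_u'\ov{\beta_u}=0$. Replacing $Z$ by $Z'$ does not change $\Delta$. Lagrange's identity gives $D=2\gamma_{n-1}\sum_u\mu_u|Z_u'|^2$. Since $|\Delta(u,t)|^2\le8(|Z'_u|^2+|Z'_t|^2)$,
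$$
\Xi\le8\sum_uS_u|Z_u'|^2\lesssim L_nD/\delta .
$$
The upper bound of the claim follows, because $X_v\le\Xi^2$.

Any three angles satisfy $\sum_{i<j}\cos^2(\theta_i-\theta_j)\ge3/4$, as one sees by expanding $|\sum_je^{2i\theta_j}|^2\ge0$. Apply this to the arguments of three of the $\delta_{v,i}$, multiply by the product of the corresponding $\xi_i$, and sum over triples. We get
$$
\Xi\,X_v\ge\tfrac34\sum_{i<j<k}\xi_i\xi_j\xi_k .
$$
Three pairs contribute only if each consists of two distinct letters. In that case no letter occurs more than three times in the six places. As all $S_u\ge3$, any such list $t_1,\ldots,t_6$ has probability at least $\prod_{i=1}^6S_{t_i}/(3\ell)$. Hence $\E[\xi_i\xi_j\xi_k\,|\,\F_{n-1}]\gtrsim D^3$. There are $\gtrsim L_n^3$ triples, and the lower bound follows from $\Xi\le CL_nD$.
\end{proof}

\begin{proof}[Proof of Claim 2]
Fix $u$, and let $j_1<\cdots<j_{S_u}$ be its places in $\zeta_n(v)$. Put $j_0=0$ and $x_i=s_{j_i-1}$, so that $M_{vu}=\sum_iz^{x_i}$. Let $\G_i$ be generated by the edges in the first $j_i$ places. Define
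$$
N_i=\E[z^{x_i}\,|\,\G_{i-1}],\qquad N_{vu}=\sum_iN_i,\qquad\wh M_{vu}=\sum_i(z^{x_i}-N_i).
$$
All exponents lie in $[0,h_v-h_u]$. The last sum consists of $S_u$ martingale differences, of modulus at most 2 and variance at most 1. This gives (a), using Azuma's inequality for the fourth moment.

(b) For polynomials $A,A'$ with non-negative coefficients $A_s,A'_s$, put
$$
[A,A']=\sum_{|s-s'|<h_u}A_sA'_{s'} .
$$
Then $|\langle AY,A'Y'\rangle|\le[A,A']\,\|Y\|\,\|Y'\|$. Given $\G_{i-1}$, the $\ell-j_{i-1}$ remaining edges are in uniformly random order. Let $\pi_i$ be the proportion of them with source $u$. Fix one such edge, together with the relative order of all the other remaining edges. Its $\ell-j_{i-1}$ possible exponents are equally likely, and are at least $H_{n-1}/K$ apart. So the conditional expected number of $x_{i'}$, $i'\ge i$, in a given interval of length $2h_u$ is at most $(2K+1)\pi_i$.

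The polynomial $N_i$ is $\G_{i-1}$-measurable and its coefficients sum to 1. Therefore
$$
\E\Bigl[N_i,\sum_{i'\ge i}N_{i'}\Bigr]=\E\Bigl[N_i,\sum_{i'\ge i}z^{x_{i'}}\Bigr]\le(2K+1)\,\E\pi_i .
$$
Also $[N_i,z^{x_{i'}}]=0$ for $i'<i$, since the exponents of $N_i$ are at least $x_{i-1}+h_u$. The proportion of $u$ among the unread edges is a martingale, and $j_{i-1}\le\ell-1$ is a stopping time. Hence $\E\pi_i=S_u/\ell$. Summing over $i$,
\begin{equation}\label{eq:overlap}
\E[N_{vu},M_{vu}]+\E[N_{vu},N_{vu}]\lesssim S_u^2/\ell\asymp S_u\mu_u,
\end{equation}
which proves (b).

(c) We compare with a second centring, whose filtration is the same for all letters. For $j\le\lceil\ell/2\rceil$, let $q_j(u)$ be the conditional probability that $u_j=u$, given the letters to its left. For larger $j$, condition on the letters to its right. Put
$$
M_u^\circ=\sum_{j\le\lceil\ell/2\rceil}z^{s_{j-1}}\bigl(\One_{u_j=u}-q_j(u)\bigr)+\sum_{j>\lceil\ell/2\rceil}z^{s_j-h_u}\bigl(\One_{u_j=u}-q_j(u)\bigr).
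$$
The total height is fixed, so $s_j$ is determined by the letters to the right of place $j$. For any complex numbers $y_u$, each half of $\sum_uy_uM_u^\circ$ is thus a sum of martingale differences, and
$$
\E\Bigl|\sum_uy_uM_u^\circ\Bigr|^2\le2\sum_j\E|y_{u_j}|^2=2\sum_uS_u|y_u|^2 .
$$
So the covariance matrix $Q^\circ$ of $(M^\circ_u)$ is at most $2\,{\rm diag}(S_u)$. The Frobenius norm is monotone on positive semidefinite matrices, whence $\|Q^\circ\|_{\rm F}^2\le4\sum_uS_u^2\lesssim\ell^2p_{n-1}$.

Each $q_j(u)$ is the frequency of $u$ in a uniformly chosen set of at least $\ell/2$ edges. Hence $\E q_j(u)^2\le(S_u^2+2S_u)/\ell^2$. Within each half the exponents are distinct, so $\E\|M_{vu}-M_u^\circ\|^2\lesssim S_u^2/\ell$. By \eqref{eq:overlap}, the same bound holds for $\E\|N_{vu}\|^2$. Thus $\varrho=\sum_u\E|\wh M_{vu}-M_u^\circ|^2$ satisfies
$$
\int\varrho\,dm\lesssim\ell\,p_{n-1},\qquad\varrho\le6\ell\ \text{ everywhere}.
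$$
Finally $Q^v\le2Q^\circ+2Q'$, where $Q'$ is the covariance matrix of $(\wh M_{vu}-M_u^\circ)_u$, and $\|Q'\|_{\rm F}\le\tr Q'=\varrho$. Therefore
$$
\int\|Q^v\|_{\rm F}^2\,dm\lesssim\ell^2p_{n-1}+\int\varrho^2\,dm\lesssim\ell^2p_{n-1}. \qedhere
$$
\end{proof}

\end{document}
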